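\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\PV}{\mathrm{P.V.}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{A rigidity result for steady\\
generalized surface quasi-geostrophic flows\\
without stagnation points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study steady solutions of the generalized surface quasi-geostrophic
equation whose speed lies between two positive constants. For every order
$s\in(0,1)$, we show that they are shear flows on tori, in strips, in the
half-plane, and in the whole plane if the velocity has a uniform mean.
All these statements fail for every $s>1$. In the plane, the assumption on
the mean can be dropped if $s<1/2$ and the scalar is bounded, or if $s$ is
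close to $1$ in terms of the bounds on the speed.
\end{abstract}

\bigskip

\section*{Introduction}

For $s\in(0,1)$, the fractional Laplacian in the plane is the operator
$$ \Ds w(x):=\PV\int_{\R^2}\big(w(x)-w(y)\big)\,K(x-y)\,dy,
\qquad K(z):=\frac{c_s}{|z|^{2+2s}},$$
normalized to have symbol $|\xi|^{2s}$. This note is about the system
\begin{equation}\label{EQ}
u\cdot\nabla\theta=0,\qquad \Ds u=\nabla^\perp\theta,\qquad
\operatorname{div}u=0\qquad\mbox{in }\R^2,
\end{equation}
where $\nabla^\perp:=(-\partial_2,\partial_1)$. A \emph{steady flow} is a
solution of~\eqref{EQ} with $\theta\in C^1(\R^2)$ and
$\|u\|_{C^\alpha(\R^2)}<+\infty$ for some $\alpha\in(2s,2)\setminus\{1\}$.
In particular, $u$ is bounded. It is a \emph{shear flow} if
$u(x)=U(x\cdot e)\,e^\perp$ for some unit vector $e$ and some function $U$.
We deal with flows that stay away from stagnation, that is,
\begin{equation}\label{NS}
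m:=\inf_{\R^2}|u|>0.
\end{equation}

System~\eqref{EQ} is the steady generalized surface quasi-geostrophic
equation, see~\cite{PHS,CMT,CCCGW}. The scalar $\theta$ is carried by the
velocity $u$, and the second equation is the differential form of the
Biot--Savart law $u=b+\nabla^\perp(-\Delta)^{-s}\theta$, with $b$ a constant
current. For $s=1/2$, $\theta$ is the temperature on the boundary of a
rapidly rotating stratified fluid. For $s=1$, it is the vorticity (up to
sign) of an ideal fluid.
\medskip

For ideal fluids, Hamel and Nadirashvili~\cite{HN1,HN2} found that the
absence of stagnation forces the streamlines to be straight:

\begin{thm}[Hamel--Nadirashvili]\label{HN}
Let $u$ be a $C^2$ steady solution of the incompressible Euler equations in
the plane, a half-plane or a strip, tangent to the boundary. If
$0<\inf|u|\le\sup|u|<+\infty$, then $u$ is a shear flow.
\end{thm}

The uniform lower bound cannot be omitted, see~\cite{DR}, and a recent
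account of the many related results is in~\cite{CFZ}. For $s<1$, radial
symmetry of nonnegative, compactly supported steady scalars is studied
in~\cite{GPSY}, and smooth nonradial steady states with $s=1/2$ are built
in~\cite{CFG}. We are not aware of any counterpart of Theorem~\ref{HN} for
$s\ne1$, even for periodic flows.

The proof in~\cite{HN2} uses a uniformly elliptic equation for the angle
$\phi$ of the velocity. For $s<1$, that equation becomes
\begin{equation}\label{XY}
\PV\int_{\R^2}|u(x)|\,|u(y)|\,\sin\big(\phi(x)-\phi(y)\big)\,K(x-y)\,dy=0.
\end{equation}
It gives no maximum principle once $\phi$ oscillates by more than $\pi$,
which~\eqref{NS} does not prevent.
\medskip

Our aim is to determine for which orders $s$ this rigidity holds. In the
plane, we say that $u$ has a \emph{uniform mean} if
\begin{equation}\label{MC}
\lim_{t\to+\infty}\|e^{t\Delta}u-b\|_{L^\infty(\R^2)}=0
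\qquad\mbox{for some }b\in\R^2.
\end{equation}
This holds if $u-b$ is a uniform limit of fields $\nabla^\perp g$ with $g$
bounded. Hence it holds for every doubly periodic flow. It also holds
whenever $\theta$ is bounded and the Biot--Savart law is valid in the form
$$ u=b+\frac1{\Gamma(s)}\int_0^{+\infty}t^{s-1}\,\nabla^\perp e^{t\Delta}\theta\,dt$$
with a uniformly convergent integral.

\begin{thm}\label{PLANE}
Let $s\in(0,1)$ and let $(u,\theta)$ be a steady flow
satisfying~\eqref{NS} and~\eqref{MC}. Then $u$ is a shear flow.

If $s<1/2$ and $\theta$ is bounded, assumption~\eqref{MC} is automatically
satisfied.
\end{thm}

In a half-plane or a strip, the Biot--Savart law of the Dirichlet Laplacian
is given by the method of images. Accordingly, a steady flow \emph{in the
half-plane} $\{x_2>0\}$ is a steady flow in $\R^2$ with $u_1$ even and
$u_2,\theta$ odd in $x_2$. A steady flow \emph{in the strip} $\{0<x_2<H\}$
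is one that has this symmetry across both walls. Here nothing is assumed
about the mean.

\begin{thm}\label{HALF}
Let $s\in(0,1)$. Every steady flow in the half-plane or in a strip that
satisfies~\eqref{NS} is a shear flow.
\end{thm}

The Euler equation turns out to be the exact endpoint. For $s>1$, we let
$\Ds$ act on periodic functions through its symbol.

\begin{thm}\label{FAIL}
For every $s>1$ there is a smooth, doubly periodic solution of~\eqref{EQ}
that satisfies~\eqref{NS} and is not a shear flow. It is also a flow in the
half-plane $\{x_2>0\}$ and in the strip $\{0<x_2<\pi\}$.
\end{thm}

In Theorem~\ref{NEAR}, at the end of the note, we remove~\eqref{MC} when
$s$ is close to $1$ in terms of $\sup|u|/\inf|u|$. We are not able to
remove it in general.

To prove Theorems~\ref{PLANE} and~\ref{HALF}, we first show that one
component of the velocity has a sign. For this we adapt the sliding method
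of~\cite{BN,BHM} and the method of moving planes, in the nonlocal form
of~\cite{CLL}. We then apply a Liouville property to the quotient of two
solutions of the linearized equation. This device comes from~\cite{BCN,AC},
and it is used for integral operators in~\cite{HV}.
\medskip

We begin with two lemmas. Until the proof of Theorem~\ref{FAIL}, we take
$s\in(0,1)$ and a steady flow satisfying~\eqref{NS}. We write
$u=\nabla^\perp\psi$, so that $\psi$ is Lipschitz and
$\Ds\nabla\psi=\nabla\theta$. The mean value over a set $A$ is denoted by
$\avg_A$.

\begin{lem}\label{STREAM}
The level sets of $\psi$ are connected, and
\begin{equation}\label{DIST}
\operatorname{dist}\big(x,\{\psi=t\}\big)\le\frac3m\,|\psi(x)-t|
\qquad\mbox{for all }x\in\R^2,\ t\in\R.
\end{equation}
Moreover $\theta=f(\psi)$, where $f\in C^1(\R)$ and $|f'|\le L$ for some
$L>0$. Consequently,
\begin{equation}\label{LIN}
\Ds\nabla\psi=f'(\psi)\,\nabla\psi
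\end{equation}
and, for every $h\in\R^2$,
\begin{equation}\label{DIFF}
\Ds\big(\psi(\cdot+h)-\psi\big)=f\big(\psi(\cdot+h)\big)-f(\psi).
\end{equation}
\end{lem}

\begin{proof}
The field $\nabla\psi/|\nabla\psi|$ is uniformly continuous, so there is a
smooth field $X$ within distance $1/2$ of it. Then $|X|\le3/2$ and
$X\cdot\nabla\psi\ge m/2$. Thus each orbit of $X$ crosses each level set
exactly once, and~\eqref{DIST} follows. Moving along the orbits retracts
$\R^2$ continuously onto $\{\psi=t\}$, which is therefore a connected $C^1$
curve.

Since $u\cdot\nabla\theta=0$, the function $\theta$ is constant on this
curve, so $\theta=f(\psi)$. Restricting to one orbit, we see that
$f\in C^1(\R)$. This gives~\eqref{LIN}, and $f'$ is bounded because
$\Ds\nabla\psi$ is bounded and $|\nabla\psi|\ge m$. Finally, \eqref{DIFF}
follows by applying $\Ds$ to
$\psi(\cdot+h)-\psi=\int_0^1h\cdot\nabla\psi(\cdot+th)\,dt$.
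\end{proof}

\begin{lem}\label{QUOT}
Suppose that, for some unit vector $e$,
$$\partial_e\psi\ge0\quad\mbox{in }\R^2\qquad\mbox{and}\qquad
\limsup_{R\to+\infty}\ \avg_{B_R}\partial_e\psi>0.$$
Then $u$ is a shear flow.
\end{lem}

\begin{proof}
For $\sigma,w\in C^\alpha(\R^2)$ with $\inf\sigma>0$, set
\begin{equation}\label{LS}
\begin{split}
\mathcal L_\sigma w(x)&:=\PV\int_{\R^2}\big(w(x)-w(y)\big)\,
\sigma(x)\,\sigma(y)\,K(x-y)\,dy\\
&\phantom{:}=\big(\sigma\,\Ds(\sigma w)-\sigma w\,\Ds\sigma\big)(x).
\end{split}
\end{equation}
The kernel is symmetric and comparable to $K$. By the second line, the
principal value converges uniformly, so pointwise supersolutions are weak
supersolutions.

We use the weak Harnack inequality~\cite[Theorem~1.2]{DKP}: if $w\ge0$ and
$\mathcal L_\sigma w\ge0$ in $\R^2$, then $\avg_{B_R}w\le C\inf_{B_R}w$,
with $C$ independent of $R$ and $w$. (It is stated there for functions in
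$H^s(\R^2)$. Cutting $w$ off far from $B_R$ preserves the supersolution
property where the cut-off equals $1$.) Applying it to $w-\inf w$, we get
\begin{equation}\label{MV}
\mathcal L_\sigma w\ge0\ \mbox{ in }\R^2\qquad\Longrightarrow\qquad
\lim_{R\to+\infty}\ \avg_{B_R}w=\inf_{\R^2}w.
\end{equation}

Let $\rho:=|\nabla\psi|$ and $\nu:=\nabla\psi/\rho$. We have
$\rho(y)\ge\nu(x)\cdot\nabla\psi(y)$, with equality at $y=x$. Therefore,
by~\eqref{LIN},
$$\Ds\rho\le\nu\cdot\Ds\nabla\psi=f'(\psi)\,\rho.$$
Since $\partial_e\psi\ge0$, it follows from~\eqref{LIN} and~\eqref{LS} that
$$\mathcal L_\rho\Big(\frac{\partial_e\psi}{\rho}\Big)
=\rho\,\Ds\partial_e\psi-\partial_e\psi\,\Ds\rho\ge0.$$
Then~\eqref{MV} and the assumption on the averages give
$\inf\partial_e\psi>0$.

We may thus take $\sigma:=\partial_e\psi$ and
$v:=\partial_{e^\perp}\psi/\partial_e\psi$. Both derivatives
solve~\eqref{LIN}, so $\mathcal L_\sigma v=0$. Using~\eqref{MV} for $v$ and
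for $-v$, we find $\inf v=\sup v$. Hence $\nabla\psi$ has a fixed direction,
and $\psi$ is a function of one variable.
\end{proof}

In the next two proofs we pass to limits of translates. If $w_j$ is bounded
in $C^\alpha(\R^2)$ and $w_j\to w$ locally uniformly, then
$\Ds w_j\to\Ds w$ pointwise. Indeed,
$|2w_j(x)-w_j(x+z)-w_j(x-z)|\le C\min\{|z|^\alpha,1\}$, and dominated
convergence applies.

\begin{proof}[Proof of Theorem~\ref{PLANE}]
By~\eqref{MC}, $\nabla e^{t\Delta}\psi$ converges uniformly to a vector $p$.
Also, $|e^{t\Delta}\psi-\psi|\le C\sqrt t$. Hence, for every
$\varepsilon>0$, there is $M_\varepsilon$ such that
\begin{equation}\label{FLAT}
|\psi(x+h)-\psi(x)-p\cdot h|\le\varepsilon|h|+M_\varepsilon
\qquad\mbox{for all }x,h\in\R^2.
\end{equation}
Comparing with~\eqref{DIST} as $t\to+\infty$, we obtain $|p|\ge m/3$. Set
$$e:=p/|p|,\qquad w_\tau:=\psi(\cdot+\tau e)-\psi.$$
By~\eqref{FLAT}, $w_\tau\ge1$ in $\R^2$ for all large $\tau$. So we can
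define
$$\tau_*:=\inf\{\tau>0:\ w_{\tau'}\ge0\mbox{ in }\R^2
\mbox{ for all }\tau'\ge\tau\}.$$

We claim that $\tau_*=0$. Suppose not. Then $w_{\tau_*}\ge0$, and
$\inf w_{\tau_*}=0$, since otherwise the Lipschitz continuity of $\psi$
would allow us to decrease $\tau_*$. Choose $x_j$ with
$w_{\tau_*}(x_j)\to0$. Along a subsequence, $w_{\tau_*}(\cdot+x_j)$
converges locally uniformly to some $w\ge0$ with $w(0)=0$.
By~\eqref{DIFF}, $|\Ds w_{\tau_*}|\le L\,w_{\tau_*}$, and so
$$0=\Ds w(0)=-\int_{\R^2}w(y)\,K(y)\,dy.$$
Thus $w\equiv0$. On the other hand, for a fixed large integer $N$,
$$1\le w_{N\tau_*}(x_j)=\sum_{k=0}^{N-1}w_{\tau_*}(x_j+k\tau_*e)
\longrightarrow0\qquad\mbox{as }j\to+\infty.$$
This contradiction proves the claim.

Therefore $\partial_e\psi\ge0$. Integrating along the chords of $B_R$
parallel to $e$ and using~\eqref{FLAT}, we see that
$\avg_{B_R}\partial_e\psi\to|p|>0$. By Lemma~\ref{QUOT}, $u$ is a shear
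flow.

Now let $s<1/2$ and let $\theta$ be bounded. If $G_t$ is the heat kernel,
then
$$\partial_te^{t\Delta}u=-\big((-\Delta)^{1-s}G_t\big)*\Ds u
=-\big(\nabla^\perp(-\Delta)^{1-s}G_t\big)*\theta.$$
By scaling, the last kernel has $L^1$ norm $Ct^{s-3/2}$, which is
integrable at $t=+\infty$. So $e^{t\Delta}u$ converges uniformly. The limit
is constant, since $|\nabla e^{t\Delta}u|\le Ct^{-1/2}$. This
is~\eqref{MC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{HALF}]
For a flow in the strip, $u$ is $2H$-periodic in $x_2$ and $\psi$ is
constant on each line $\{x_2=kH\}$, $k\in\mathbb Z$. Hence $\psi$ differs
from a linear function by a bounded one, and Theorem~\ref{PLANE} applies.

For a flow in the half-plane, we normalize $\psi$ to be odd in $x_2$. Its
zero set is a connected $C^1$ curve containing the line $\{x_2=0\}$, so it
equals this line. Replacing $(u,\theta)$ with $(-u,-\theta)$ if needed, we
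deduce from~\eqref{DIST} that
\begin{equation}\label{GROW}
\psi(x)\ge\frac m3\,x_2\qquad\mbox{for }x_2\ge0.
\end{equation}
For $\lambda\ge0$, define
$$\mu(\lambda):=\sup_{x_1\in\R,\ d\ge0}
\big(\psi(x_1,\lambda-d)-\psi(x_1,\lambda+d)\big).$$
The expression in brackets is zero for $d=0$ and nonpositive for
$d\ge\lambda$. Thus $\mu$ is finite, nonnegative and Lipschitz, with
$\mu(0)=0$. We claim that for every $\Lambda>0$ there is $c_\Lambda>0$ such
that
\begin{equation}\label{GAP}
\mu(\lambda)\in\{0\}\cup[c_\Lambda,+\infty)
\qquad\mbox{for all }\lambda\in[0,\Lambda].
\end{equation}

Suppose that $\mu:=\mu(\lambda)>0$. We write
$$\Sigma:=\{x_2<\lambda\},\qquad x^\lambda:=(x_1,2\lambda-x_2),\qquad
w(x):=\psi(x^\lambda)-\psi(x),$$
so that $\inf_\Sigma w=-\mu$. Replacing $\psi$ with a limit of horizontal
translates preserves its regularity, its oddness, \eqref{DIFF}
and~\eqref{GROW}. We may therefore assume that the infimum is attained at a
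point $x$, with $d:=\lambda-x_2\in(0,\lambda)$.

We apply~\eqref{DIFF} at $x$ with $h:=x^\lambda-x$. Its left-hand side is
the limit, as $R\to+\infty$, of
$$\PV\int_{B_R(x^\lambda)}\big(\psi(x^\lambda)-\psi(y)\big)K(x^\lambda-y)\,dy
-\PV\int_{B_R(x)}\big(\psi(x)-\psi(y)\big)K(x-y)\,dy.$$
Moving the centers of both balls to $(x_1,\lambda)$ produces an error
$O(R^{-2s})$. We then reflect the first integral and use
$w(y^\lambda)=-w(y)$. This gives
$$f\big(\psi(x^\lambda)\big)-f\big(\psi(x)\big)
=\int_\Sigma\big(w(x)-w(y)\big)K^-(y)\,dy
+2w(x)\int_\Sigma K(x^\lambda-y)\,dy,$$
where $K^-(y):=K(x-y)-K(x^\lambda-y)$ is positive in $\Sigma$ and is
$O(|y|^{-3-2s})$ at infinity. The last integral equals $c_0d^{-2s}$, with
$c_0=c_0(s)>0$. The left-hand side is at least $-L\mu$. Hence
\begin{equation}\label{MP}
\int_\Sigma\big(w(y)+\mu\big)K^-(y)\,dy+2c_0\,\mu\,d^{-2s}\le L\mu,
\end{equation}
and the integrand is nonnegative.

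The second term in~\eqref{MP} gives $d\ge d_0:=(2c_0/L)^{1/(2s)}$. Since
$d_0\le d\le\lambda\le\Lambda$, the function $K^-$ is bounded below on the
unit disk centered at $(x_1,-2)$ by a positive constant depending only on
$s$, $d_0$ and $\Lambda$. On this disk $w\ge m/3$, by~\eqref{GROW} and
oddness. So the first term in~\eqref{MP} gives $\mu\ge c_\Lambda$, and
\eqref{GAP} is proved.

By continuity, \eqref{GAP} implies $\mu\equiv0$. Thus $\partial_2\psi\ge0$
for $x_2\ge0$, and then in all of $\R^2$ by symmetry. Moreover
$\avg_{B_R}\partial_2\psi\ge m/3$, by~\eqref{GROW}. Lemma~\ref{QUOT} gives
the conclusion.
\end{proof}

The counterexample is obtained by bifurcation from a shear flow, a standard
procedure for the Euler equation (see for instance~\cite{LZ}). What changes
for $s>1$ is that a shear flow with positive speed can have a neutral mode.

We use the following case of the main theorem of~\cite{FPR}. Let $J_k(v)$
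be a $C^2$ function of $k\in[k_-,k_+]$ and of $v$ in a separable Hilbert
space. Assume that $v=0$ is a critical point for each $k$, with a Fredholm
Hessian of finite Morse index. If the Hessians at $k_\pm$ are invertible and
have different indices, then there are $k_n\in[k_-,k_+]$ and critical points
$v_n\ne0$ of $J_{k_n}$ with $v_n\to0$.

\begin{proof}[Proof of Theorem~\ref{FAIL}]
Let $D:=(-\partial_y^2)^s$, acting on $2\pi$-periodic functions, and
$$W(y):=(1-\cos y)^2=\tfrac32-2\cos y+\tfrac12\cos2y.$$
Then $DW(0)=4^s/2-2$, which is positive precisely because $s>1$. The only
zero of $W$ modulo $2\pi$ is $y=0$, and $1/W$ is not integrable there. So
we can fix $\varepsilon>0$ with
$$a:=\int_0^{2\pi}\frac{DW}{W+\varepsilon}\,dy>0.$$
For an integer $N\ge3$, let $U(y):=W(Ny)+\varepsilon$ and $V:=DU/U$. The
frequencies of $V$ are multiples of $N$, so
$\int_0^{2\pi}V\sin^2y\,dy=N^{2s}a/2$. We fix $N$ so that this number
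exceeds $\pi$. Consider the self-adjoint operators
$$A_k:=(k^2-\partial_y^2)^s-V,\qquad k\ge0,$$
on odd $2\pi$-periodic functions. Testing with $\sin y$ shows that $A_0$ has
a negative eigenvalue.

We may assume that $A_0$ is invertible. Indeed, replace $U$ with $1-t+tU$,
$t\in[0,1]$. The corresponding operator $A_0$ is analytic in $t$ and is
invertible for $t=0$. By the analytic Fredholm theorem, it is invertible for
all but finitely many $t$. We choose such a $t$ close to $1$, so that a
negative eigenvalue persists.

Let $\psi_0(y):=\int_0^yU$, and let $\bar U$ be the mean of $U$. Since
$U>0$, the identity
$$f\big(\psi_0(y)\big):=D\big(\psi_0-\bar Uy\big)(y)$$
defines a smooth, odd, $2\pi\bar U$-periodic function $f$, with
$f'(\psi_0)=V$. Let $F$ be a primitive of $f$. Let $\mathcal H$ be the space
of functions in $H^s\big((\R/2\pi\mathbb Z)^2\big)$ that are even in $x_1$
and odd in $x_2$. For $k>0$ and $v\in\mathcal H$, with $\psi_0=\psi_0(x_2)$,
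set
$$J_k(v):=\int\Big(\tfrac12\big|(-k^2\partial_1^2-\partial_2^2)^{s/2}v\big|^2
-F(\psi_0+v)+F(\psi_0)+f(\psi_0)\,v\Big)\,dx.$$
This is smooth in $(k,v)$, because $\mathcal H$ embeds into $C^0$. The
nonlinearity respects the symmetries, so the critical points solve
\begin{equation}\label{BIF}
(-k^2\partial_1^2-\partial_2^2)^sv=f(\psi_0+v)-f(\psi_0).
\end{equation}
The Hessian at $v=0$ is a compact perturbation of a coercive form. On
functions $\cos(jx_1)\,g(x_2)$, $j\ge0$, it is given by $A_{jk}$.

The eigenvalues of $A_k$ are continuous and strictly increasing in $k$, and
they tend to $+\infty$. So the lowest one vanishes at exactly one value
$k_*>0$. Take $k_-<k_*<k_+$ close to $k_*$. Then $A_{jk_+}>0$ for $j\ge1$,
and $A_{jk_-}>0$ for $j\ge2$, while $A_{k_-}$ is invertible and has a
negative eigenvalue. The theorem quoted above provides solutions
$(k_n,v_n)$ of~\eqref{BIF} with $0\ne v_n\to0$ in $\mathcal H$.

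By~\eqref{BIF}, the functions $v_n$ are smooth and tend to zero in $H^{2s}$,
hence in $C^1$. For large $n$ they depend on $x_1$. Otherwise~\eqref{BIF}
would give $|A_0v_n|\le Cv_n^2$, against the invertibility of $A_0$.

For such an $n$, let
$$\psi(x):=\psi_0(x_2)+v_n(k_nx_1,x_2),\qquad u:=\nabla^\perp\psi,\qquad
\theta:=f(\psi).$$
This is a doubly periodic solution of~\eqref{EQ}, with the required
symmetries across $\{x_2=0\}$ and $\{x_2=\pi\}$. It satisfies~\eqref{NS},
since $\partial_2\psi\ge\frac12\min U$. The line $\{x_2=0\}$ is a streamline
and $\psi$ depends on $x_1$, so $u$ is not a shear flow.
\end{proof}

We now return to $s<1$ and to the whole plane. Theorem~\ref{HN} needs no
assumption such as~\eqref{MC}, and this feature persists for orders close to
$1$:

\begin{thm}\label{NEAR}
For every $\kappa\ge1$ there is $s_0\in(0,1)$, depending only on $\kappa$,
with the following property. If $s\in(s_0,1)$, every steady flow with
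$0<\sup|u|\le\kappa\inf|u|$ is a shear flow.
\end{thm}

The idea is that the pairs of points where the sine in~\eqref{XY} may have
the wrong sign carry only a fraction $O(1-s)$ of the energy.

From now on, $s\in[3/4,1)$, and we normalize
$1\le\rho=|\nabla\psi|\le\kappa$. We write
$\nu=\nabla\psi/\rho=(\cos\phi,\sin\phi)$ with $\phi$ continuous. Since
$\alpha>1$, $\phi$ is Lipschitz. Constants $C$ depend only on $\kappa$,
whereas constants $C_u$ may depend on the flow and on $s$. In this range of
$s$, the ratio $c_s/(1-s)$ lies between two positive absolute constants. We
use the notation $\delta w:=w(x)-w(y)$.

Fix $\varepsilon_0:=1/(200\kappa^3)$ and define
$$r(x):=\sup\Big\{r>0:\ \avg_{B_t(x)}|\phi-\phi(x)|\le\varepsilon_0
\ \mbox{ for all }t\le r\Big\}\in(0,+\infty].$$
The next lemma is a scale-invariant version of the logarithmic bound for the
angle in~\cite{HN2}. It does not use the equation.

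\begin{lem}\label{LOG}
Let $x\ne y$, $d:=|x-y|$ and $r:=\min\{r(x),r(y)\}$. Then
$$|\delta\phi|\le1\quad\mbox{if }2d\le r,\qquad\mbox{and}\qquad
|\delta\phi|\le C\Big(1+\log^+\frac dr\Big)\quad\mbox{in all cases}.$$
In particular, $|\delta\phi|\le C_u\log(2+d)$.
\end{lem}

\begin{proof}
If $2d\le r$, we average over $B_d(y)\subset B_{2d}(x)$ and get
$|\delta\phi|\le5\varepsilon_0\le1$.

Let $\gamma_x(\ell)$ be the flow of the Lipschitz field $\nu$, with
$\gamma_x(0)=x$. Along it, $\psi$ increases at a rate of at least $1$, so
\begin{equation}\label{CA}
|\ell|/\kappa\le|\gamma_x(\ell)-x|\le|\ell|.
\end{equation}
Let $\Theta(x,\ell)$ be the argument of $\gamma_x(\ell)-x$, chosen to be
continuous on $\R^2\times[0,+\infty)$ with $\Theta(x,0)=\phi(x)$.
By~\eqref{CA},
\begin{equation}\label{T1}
|\partial_\ell\Theta(x,\ell)|\le\kappa/\ell.
\end{equation}

Next we show that
\begin{equation}\label{T2}
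|\Theta(x,\ell)-\phi(x)|<\pi/2\qquad\mbox{if }2\ell\le r(x).
\end{equation}
Otherwise, for one such $\ell>0$, the vector $h:=\gamma_x(\ell)-x$ is
orthogonal to $\nu(x)$. Then
$|h\cdot\nabla\psi|\le\kappa\ell\,|\phi-\phi(x)|$ everywhere. For $z$ in
$B:=B_{\ell/(4\kappa)}(x)$ we have $\psi(z+h)-\psi(z)\ge\ell/2$. Since
$B+th\subset B_{2\ell}(x)$ for $t\in[0,1]$, we obtain
$$\frac\ell2\le\kappa\ell\int_0^1\avg_{B+th}|\phi-\phi(x)|\,dt
\le64\kappa^3\varepsilon_0\,\ell,$$
which contradicts the choice of $\varepsilon_0$.

Finally, we show that
\begin{equation}\label{T3}
|\Theta(x,\ell)-\Theta(y,\ell)|\le C\qquad\mbox{for }\ell:=4\kappa d.
\end{equation}
For $t\in[0,1]$, let $z_t:=x+t(y-x)$ and $Z(t):=\gamma_{z_t}(\ell)$. Then
$\psi(Z(t))\ge\psi(x)+3\ell/4$, and so $3d\le|Z(t)-x|\le2\ell$. In
particular, the angle between $Z(t)-z_t$ and $Z(t)-x$ is less than $\pi/2$.
It thus suffices to bound the change of $\arg(Z(t)-x)$.

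The backward orbit of $x$ lies in $\{\psi\le\psi(x)\}$, so it does not meet
$Z$. It contains an arc that joins the two boundary circles of the annulus
$\{d\le|z-x|\le3\ell\}$ inside this annulus. By~\eqref{CA}, the arc
corresponds to backward times in $[d,3\kappa\ell]$. As in~\eqref{T1}, the
argument about $x$ oscillates along it by at most
$\omega:=\kappa\log(12\kappa^2)$. In the universal cover of the annulus, the
lifts of the arc are cross-cuts spaced by $2\pi$, and a lift of $Z$ avoids
all of them. Hence $\arg(Z(t)-x)$ changes by at most $\omega+2\pi$. This
proves~\eqref{T3}.

The second estimate of the lemma follows from~\eqref{T3}, together
with~\eqref{T1} and~\eqref{T2} at $x$ and at $y$. The last one holds because
$\phi$ is Lipschitz, so that $\inf_x r(x)>0$.
\end{proof}

For $R>0$, let $Q_R:=(-R,R)^2$. We set $d\pi:=K(x-y)\,dx\,dy$ and
$$I(R):=\iint_{Q_R\times Q_R}|\delta\phi|^2\,d\pi,\qquad
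P(R):=R^{-2s}\int_{Q_R}\Big|\phi-\avg_{Q_R}\phi\Big|^2\,dx.$$
The fractional Poincar\'e inequality on a square, with its sharp factor
$1-s$ (see~\cite{BBM,Ponce}), states that
\begin{equation}\label{POI}
P(R)\le C\,I(R),
\end{equation}
with a constant independent of $s$. Also, if $0\le\eta\le1$ and
$|\nabla\eta|\le1/R$, direct integration gives
\begin{equation}\label{CUT}
\int_{\R^2}|\delta\eta|^2K(x-y)\,dy\le CR^{-2s},\qquad
\int_{|z|\ge R}K(z)\,dz\le C(1-s)R^{-2s}.
\end{equation}
The maximal function argument below is a fractional variant of one
in~\cite{Nguyen}.

\begin{lem}\label{BAD}
For every $R>0$,
$$\iint_{(Q_{3R}\times Q_{3R})\cap\{|\delta\phi|>1\}}|\delta\phi|^2\,d\pi
\le C\,(1-s)\,I(81R).$$
\end{lem}

\begin{proof}
For a compactly supported Lipschitz function $v$, let
$$v^\sharp(x):=\sup_{t>0}\ t^{-s}\avg_{B_t(x)}|v-v(x)|.$$
We first check that, with an absolute constant,
\begin{equation}\label{MAX}
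\|v^\sharp\|_{L^2}\le C\,\|(-\Delta)^{s/2}v\|_{L^2}.
\end{equation}
For $j\in\mathbb Z$, put $v_j:=e^{4^j\Delta}v$, and let
$$S:=\Big(\sum_j4^{-js}|v-v_j|^2\Big)^{1/2},\qquad
T:=\sup_j2^{j(1-s)}|\nabla v_j|.$$
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Splitting
$v=(v-v_j)+v_j$ when $2^{j-1}<t\le2^j$, we get
$v^\sharp\le C(\mathcal MS+\mathcal MT)$ almost everywhere. Since
$\sum_j4^{-js}(1-e^{-4^j|\xi|^2})^2\le C|\xi|^{2s}$, the $L^2$ norm of $S$
is bounded by the right-hand side of~\eqref{MAX}.

To treat $T$, let $\beta:=(1-s)/2$ and $g:=\nabla(-\Delta)^{-\beta}v$, so
that $\|g\|_{L^2}=\|(-\Delta)^{s/2}v\|_{L^2}$. For $\tau>0$,
$$\tau^\beta\,\nabla e^{\tau\Delta}v=\frac{\beta}{\Gamma(1-\beta)}
\int_0^{+\infty}\big(e^{\tau\Delta}g-e^{\tau(1+t)\Delta}g\big)\,
\frac{dt}{t^{1+\beta}}.$$
The difference in brackets is at most $C\min\{t,1\}\,\mathcal Mg$ in
modulus, and $\beta\int_0^\infty\min\{t,1\}\,t^{-1-\beta}dt\le2$. So
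$T\le C\mathcal Mg$, and~\eqref{MAX} follows from the $L^2$ boundedness of
$\mathcal M$.

Now take $v:=\eta\,(\phi-\avg_{Q_{81R}}\phi)$, with $\eta$ as
in~\eqref{CUT}, equal to $1$ on $Q_{27R}$ and to $0$ outside $Q_{54R}$.
By~\eqref{POI} and~\eqref{CUT},
$$2\,\|(-\Delta)^{s/2}v\|_{L^2}^2=\iint_{\R^2\times\R^2}|\delta v|^2\,d\pi
\le C\big(I(81R)+P(81R)\big)\le C\,I(81R).$$

By symmetry, we may restrict the integral in the statement to pairs with
$r(x)\le r(y)$. By Lemma~\ref{LOG}, these pairs satisfy
$r(x)<2|x-y|\le18R$. Then $B_{r(x)}(x)\subset Q_{27R}$, and the mean of
$|\phi-\phi(x)|$ on this ball equals $\varepsilon_0$. Hence
$v^\sharp(x)\ge\varepsilon_0\,r(x)^{-s}$. Using Lemma~\ref{LOG} again, we
bound the integral in $y$ by
$$C(1-s)\int_{|z|>r(x)/2}\Big(1+\log^+\frac{|z|}{r(x)}\Big)^2
\frac{dz}{|z|^{2+2s}}\le\frac{C(1-s)}{r(x)^{2s}}\le C(1-s)\,v^\sharp(x)^2.$$
We integrate in $x$ and apply~\eqref{MAX}.
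\end{proof}

\begin{proof}[Proof of Theorem~\ref{NEAR}]
The cross product of~\eqref{LIN} with $\nabla\psi(x)$ is~\eqref{XY}, and the
principal value there converges uniformly. So, for every compactly supported
Lipschitz function $\zeta$,
\begin{equation}\label{WEAK}
\iint_{\R^2\times\R^2}\rho(x)\,\rho(y)\,\sin(\delta\phi)\,\delta\zeta\,d\pi=0.
\end{equation}
For $n\ge0$, write $I_n:=I(3^n)$ and $P_n:=P(3^n)$. Since $\phi$ is
Lipschitz, Lemma~\ref{LOG} gives
\begin{equation}\label{APR}
I_n\le C_u\,9^n,\qquad P_n\le C_u\,(1+n)^2\,3^{(2-2s)n}.
\end{equation}
We claim that
\begin{equation}\label{MAIN}
I_n\le C\,(I_{n+1}-I_n)^{1/2}\,P_{n+1}^{1/2}
+C\,(1-s)\sum_{j\ge1}27^{-j}I_{n+j}.
\end{equation}

Let $R:=3^n$ and $\tilde\phi:=\phi-\avg_{Q_{3R}}\phi$. We
use~\eqref{WEAK} with $\zeta:=\eta^2\tilde\phi$, where $\eta$ is as
in~\eqref{CUT}, equal to $1$ on $Q_R$ and to $0$ outside $Q_{2R}$. On
$Q_{3R}\times Q_{3R}$ we split
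$$\delta\zeta=\frac{\eta^2(x)+\eta^2(y)}2\,\delta\phi
+\frac{\tilde\phi(x)+\tilde\phi(y)}2\,\delta(\eta^2).$$
For every $t\in\R$,
$$\rho(x)\,\rho(y)\,t\sin t\ge\tfrac12t^2-(\kappa^2+1)\,t^2\,\chi_{\{|t|>1\}}.$$
So, by Lemma~\ref{BAD}, the first term contributes at least
$\frac12I_n-C(1-s)I_{n+4}$. The second term vanishes on $Q_R\times Q_R$. By
the Cauchy--Schwarz inequality and~\eqref{CUT}, its contribution is at most
$C(I_{n+1}-I_n)^{1/2}P_{n+1}^{1/2}$ in modulus.

The remaining pairs have one point in $Q_{2R}$ and the other outside
$Q_{3R}$. Let $o_j$ be the root mean square deviation of $\phi$ from its
mean on $Q_{3^jR}$. Then
$\avg_{Q_{3^kR}}|\tilde\phi|\le C(o_1+\dots+o_k)$ and, by~\eqref{POI},
$$R^{2-2s}o_j^2\le C\,3^{(2s-2)j}I_{n+j}.$$
We bound $|\sin(\delta\phi)|$ by $|\tilde\phi(x)|+|\tilde\phi(y)|$ and sum
over the sets $Q_{3^{k+1}R}\setminus Q_{3^kR}$. These pairs then contribute,
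in modulus, at most
\begin{align*}
C(1-s)R^{2-2s}\Big(\sum_{j\ge1}3^{-2sj}o_j\Big)^2
&\le C(1-s)R^{2-2s}\sum_{j\ge1}3^{(\frac12-4s)j}o_j^2\\
&\le C(1-s)\sum_{j\ge1}3^{-(\frac32+2s)j}I_{n+j}.
\end{align*}
As $s\ge3/4$, this proves~\eqref{MAIN}.

We use~\eqref{MAIN} twice. First we bound its first term on the right by
$\frac1{40}I_{n+1}+CP_{n+1}$. The sum $S_n:=\sum_{i\ge0}10^{-i}I_{n+i}$ is
finite by~\eqref{APR}, and it satisfies
$$S_n\le\Big(\frac14+C(1-s)\Big)S_n+C\sum_{i\ge0}10^{-i}P_{n+i+1}.$$
If $C(1-s)\le1/4$, we conclude from~\eqref{APR} that
\begin{equation}\label{SLOW}
I_n\le S_n\le C_u\,(1+n)^2\,3^{(2-2s)n}.
\end{equation}

Next, by~\eqref{POI}, the same term is at most
$\frac12I_{n+1}+C_1(I_{n+1}-I_n)$, with $C_1=C_1(\kappa)$. Adding $C_1I_n$
to both sides, as in the hole-filling method of~\cite{Widman}, we get
\begin{equation}\label{HOLE}
I_n\le\vartheta\,I_{n+1}+C(1-s)\sum_{j\ge1}27^{-j}I_{n+j},
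\qquad\vartheta:=\frac{C_1+\frac12}{C_1+1}\in\Big[\frac12,1\Big).
\end{equation}
Let $q:=(1+\vartheta)/2$. If $q\,3^{2-2s}<1$, then
$S_*:=\sum_{n\ge0}q^nI_n$ is finite, by~\eqref{SLOW}. Multiplying
\eqref{HOLE} by $q^n$ and summing, we find
$$S_*\le\Big(\frac\vartheta q+C(1-s)\Big)S_*.$$
The factor is smaller than $1$ when $s$ is close to $1$. All the
restrictions on $s$ depend only on $\kappa$, and under them $S_*=0$. Hence
$\phi$ is constant, and $u$ is a shear flow.
\end{proof}

One case is left open. For a fixed $s\in(0,1)$, we do not know whether a
steady flow in the whole plane that satisfies~\eqref{NS} must be a shear flow
when it has no uniform mean and the ratio $\sup|u|/\inf|u|$ is arbitrary.

\begin{thebibliography}{99}

\bibitem{AC} L. Ambrosio, X. Cabr\'e,
Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture
of De Giorgi, \emph{J. Amer. Math. Soc.} 13 (2000), 725--739.

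\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg,
Further qualitative properties for elliptic equations in unbounded domains,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 25 (1997), 69--94.

\bibitem{BHM} H. Berestycki, F. Hamel, R. Monneau,
One-dimensional symmetry of bounded entire solutions of some elliptic
equations, \emph{Duke Math. J.} 103 (2000), 375--396.

\bibitem{BN} H. Berestycki, L. Nirenberg,
On the method of moving planes and the sliding method,
\emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu,
Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and
applications, \emph{J. Anal. Math.} 87 (2002), 77--101.

\bibitem{CFZ} D. Cao, B. Fan, W. Zhan,
Rigidity of steady ideal flows with shear boundary conditions,
arXiv:2612.03759.

\bibitem{CFG} \'A. Castro, A. J. Fern\'andez, C. Garc\'{\i}a,
Smooth nonradial stationary solutions to SQG via the half-Yamabe equation,
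arXiv:2608.00563.

\bibitem{CCCGW} D. Chae, P. Constantin, D. C\'ordoba, F. Gancedo, J. Wu,
Generalized surface quasi-geostrophic equations with singular velocities,
\emph{Comm. Pure Appl. Math.} 65 (2012), 1037--1066.

\bibitem{CLL} W. Chen, C. Li, Y. Li,
A direct method of moving planes for the fractional Laplacian,
\emph{Adv. Math.} 308 (2017), 404--437.

\bibitem{CMT} P. Constantin, A. J. Majda, E. Tabak,
Formation of strong fronts in the 2-D quasigeostrophic thermal active
scalar, \emph{Nonlinearity} 7 (1994), 1495--1533.

\bibitem{DR} F. De Regibus, D. Ruiz,
Monotone heteroclinic solutions to semilinear PDEs in cylinders and
applications, \emph{Calc. Var. Partial Differential Equations} 64 (2025).

\bibitem{DKP} A. Di Castro, T. Kuusi, G. Palatucci,
Nonlocal Harnack inequalities,
\emph{J. Funct. Anal.} 267 (2014), 1807--1836.

\bibitem{FPR} P. M. Fitzpatrick, J. Pejsachowicz, L. Recht,
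Spectral flow and bifurcation of critical points of strongly-indefinite
functionals, I, \emph{J. Funct. Anal.} 162 (1999), 52--95.

\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi, Y. Yao,
Symmetry in stationary and uniformly rotating solutions of active scalar
equations, \emph{Duke Math. J.} 170 (2021), 2957--3038.

\bibitem{HN1} F. Hamel, N. Nadirashvili,
Shear flows of an ideal fluid and elliptic equations in unbounded domains,
\emph{Comm. Pure Appl. Math.} 70 (2017), 590--608.

\bibitem{HN2} F. Hamel, N. Nadirashvili,
A Liouville theorem for the Euler equations in the plane,
\emph{Arch. Ration. Mech. Anal.} 233 (2019), 599--642.

\bibitem{HV} F. Hamel, E. Valdinoci,
A one-dimensional symmetry result for solutions of an integral equation of
convolution type, arXiv preprint (2015).

\bibitem{LZ} Z. Lin, C. Zeng,
Inviscid dynamical structures near Couette flow,
\emph{Arch. Ration. Mech. Anal.} 200 (2011), 1075--1097.

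\bibitem{Nguyen} H.-M. Nguyen,
Some new characterizations of Sobolev spaces,
\emph{J. Funct. Anal.} 237 (2006), 689--720.

\bibitem{PHS} R. T. Pierrehumbert, I. M. Held, K. L. Swanson,
Spectra of local and nonlocal two-dimensional turbulence,
\emph{Chaos Solitons Fractals} 4 (1994), 1111--1116.

\bibitem{Ponce} A. C. Ponce,
An estimate in the spirit of Poincar\'e's inequality,
\emph{J. Eur. Math. Soc.} 6 (2004), 1--15.

\bibitem{Widman} K.-O. Widman,
H\"older continuity of solutions of elliptic systems,
\emph{Manuscripta Math.} 5 (1971), 299--308.

\end{thebibliography}

\end{document}
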